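\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\title{An optimal uniqueness result in a diffusive\\ predator-prey model with saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper finds the exact threshold at which saturation destroys the uniqueness of the coexistence state in the diffusive Rosenzweig--MacArthur model with non-flux boundary conditions. Let $k>1$ be the carrying capacity of the prey and $\theta$ its density at the constant coexistence state, in units of the half-saturation density. This state is linearly stable if $\theta>(k-1)/2$, and it is known to be a global attractor if $\theta\geq k-1$. We prove that it is the only coexistence state in all convex habitats, for all diffusion rates, if and only if $\theta\geq\theta_M$, where $\theta_M\in(\frac23(k-1),\frac34(k-1))$ is given by an equal area rule and does not depend on the dimension. In that case, it is a global attractor when the diffusion rates coincide. Below $\theta_M$, an interval can support arbitrarily many coexistence states, including stable non-constant ones. Among all habitats of dimension at least two, the exact threshold is $k-1$. These results persist under a weak self-limitation of the predator.
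\end{abstract}

\section{Introduction}

This paper is concerned with the number of coexistence states of the predator-prey model
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
\p_tU-d_1\Delta U=\lambda U-aU^2-b\dfrac{UV}{1+mU}&\quad\hbox{in }\Omega,\\[9pt]
\p_tV-d_2\Delta V=\mu V-dV^2+c\dfrac{UV}{1+mU}&\quad\hbox{in }\Omega,\\[9pt]
\p_nU=\p_nV=0&\quad\hbox{on }\p\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$, $N\geq1$, is a smooth bounded domain with outward unit normal $n$. The constants $d_1,d_2,\lambda,a,b,c,m$ are positive, $d\geq0$ and $\mu\in\R$. Here $U$ is the density of a prey, $V$ is that of its predator, and $m$ measures the saturation of the predator. A \emph{coexistence state} is a steady state with both components positive. A \emph{positive solution} is a solution whose two initial data are continuous, non-negative and not identically zero.

For $d>0$, Casal, Eilbeck and L\'opez-G\'omez \cite{CELG} found that saturation can produce several coexistence states, and Du and Lou \cite{DL97,DL98,DL01} analyzed this effect for large $m$, under Dirichlet or Neumann conditions. Our starting point is the work of L\'opez-G\'omez and Mu\~noz-Hern\'andez \cite{LM24}, who showed that a large saturation causes multiplicity for very general heterogeneous coefficients; see also \cite{KLM}. Problem \eqref{1.1} is the prototype discussed in Section 6 of \cite{LM24}. In the opposite direction, \cite[Th.~7.1]{LM21} gives uniqueness in one dimension for small saturation. It is then natural to ask where exactly uniqueness is lost. We answer this question for $d=0$, when \eqref{1.1} is the diffusive model of Rosenzweig and MacArthur \cite{RM}, and more generally when $ad/(bc)$ is small.

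We assume throughout that \eqref{1.1} has a constant coexistence state $(U_*,V_*)$, and we set
\begin{equation}\label{1.2}
k:=\frac{m\lambda}{a},\quad \theta:=mU_*\in(0,k),\quad \delta:=(1+\theta)\frac{ad}{bc},\quad
\tau:=\frac{d_1}{d_2},\quad \gamma:=\frac{\tau c}{a(1+\theta)}.
\end{equation}
Let $u:=mU$ and $v:=bmV/a$, and multiply $t$ by $a/m$ and $x$ by $\sqrt{a/(md_1)}$. Keeping the name $\Omega$ for the dilated domain, \eqref{1.1} becomes
\begin{equation}\label{1.3}
\left\{\begin{array}{ll}
\p_tu-\Delta u=f(u,v):=p(u)\,(F(u)-v)&\quad\hbox{in }\Omega,\\[3pt]
\tau\p_tv-\Delta v=\gamma v\,g(u,v)&\quad\hbox{in }\Omega,\\[3pt]
\p_nu=\p_nv=0&\quad\hbox{on }\p\Omega,
\end{array}\right.
\end{equation}
where
\[
p(u):=\frac{u}{1+u},\qquad F(u):=(1+u)(k-u),\qquad g(u,v):=\frac{u-\theta}{1+u}+\delta(v_*-v),
\]
and $v_*:=F(\theta)$. The constant state is now $E:=(\theta,v_*)$. Note that $\gamma$ can take any positive value without altering $k$, $\theta$ or $\delta$. One can either change $d_2$, or keep $d_1=d_2$ and multiply $\mu$, $c$ and $d$ by a common factor.

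The following is known for $\delta=0$. Without diffusion, $E$ attracts all positive solutions when $\theta>(k-1)/2$; see Hsu, Hubbell and Waltman \cite{HHW} and Ardito and Ricciardi \cite{AR}. With diffusion, Yi, Wei and Shi \cite{YWS} showed that $E$ remains linearly stable in that range, and they found Hopf and steady state bifurcations for $\theta\leq(k-1)/2$. Using the Lyapunov function of Hsu \cite{Hsu}, they proved global attractivity for $\theta\geq k-1$. This covers $k\leq1$, so we will suppose $k>1$. Ko and Ryu \cite{KR}, Peng and Shi \cite{PS}, Wang, Wei and Shi \cite{WWS} and Chen, Wei and Zhang \cite{CWZ} excluded non-constant states in further regimes, such as large diffusion or strong interaction. To our knowledge, it has remained open whether $E$ is always a global attractor, or even the only coexistence state, in the range
\begin{equation}\label{1.4}
\tfrac12(k-1)<\theta<k-1.
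\end{equation}

The answer depends on the \emph{Maxwell point} $\theta_M=\theta_M(k)$, the unique positive solution of
\begin{equation}\label{1.5}
\int_0^{\theta_M}p(s)\,\bigl(F(s)-F(\theta_M)\bigr)\,ds=0.
\end{equation}
It lies between $\frac23(k-1)$ and $\frac34(k-1)$, and
\begin{equation}\label{1.6}
\theta\geq\theta_M\quad\Longleftrightarrow\quad
k\leq\theta+\frac{\theta^3}{6\theta+3\theta^2-6(1+\theta)\ln(1+\theta)}.
\end{equation}
For example, if $k=15$, then \eqref{1.4} is the interval $(7,14)$ and $\theta_M\approx10.03$. All the results described next hold for $\delta=0$ and for sufficiently small $\delta>0$.

The main result is Theorem \ref{th4.1}. \emph{If $\theta\geq\theta_M$ and $\Omega$ is convex, then $E$ is the only coexistence state, whatever the dimension, the size of $\Omega$ and the diffusion rates. If, in addition, $d_1=d_2$, then $E$ attracts all positive solutions.}

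Neither the condition $\theta\geq\theta_M$ nor convexity can be dropped. If $\theta<\theta_M$, Theorem \ref{th5.1} gives non-constant coexistence states in balls of every dimension. On an interval, Theorem \ref{th5.2} gives arbitrarily many, two of them stable. So global attractivity fails in part of \eqref{1.4}, although $E$ has no Turing instability there. If $N\geq2$, Theorem \ref{th6.1} gives non-convex habitats with non-constant coexistence states throughout \eqref{1.4}. Therefore, the exact condition for uniqueness for all diffusion rates is
\[
\theta\geq\theta_M\ \ \hbox{in the class of convex habitats},\qquad
\theta\geq k-1\ \ \hbox{in the class of all habitats }(N\geq2).
\]
These examples have small $\gamma$, and some such restriction is necessary. By Theorem \ref{th3.1}, if $\gamma\geq2\theta$, the conclusions of Theorem \ref{th4.1} hold in every habitat and in the whole range \eqref{1.4}.

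Large saturation, the regime of \cite{LM24}, corresponds to $k\uparrow\infty$, and then $\theta_M/k\to3/4$. Thus, for $d=0$ and convex $\Omega$, no amount of saturation causes multiplicity if $U_*$ is at least three quarters of the carrying capacity $\lambda/a$, and this fraction is optimal.

The role of convexity recalls the theorems of Casten and Holland \cite{CH} and Matano \cite{Mat}. Those concern stable solutions of a single equation, whereas here all non-constant states of a system without a comparison principle are excluded. The proof has two parts. First we confine the range of the solutions by means of convex functions, in the spirit of Weinberger \cite{Wei} and Redheffer, Redlinger and Walter \cite{RRW}. One of these functions is a convex transform of the Lyapunov function of \cite{AR}. Then we apply the maximum principle to a function which evaluates \emph{the predator at one point and the prey at another}. This step is inspired by the two-point proofs, due to Andrews and Xiong \cite{AX}, of gradient bounds of the type of Modica \cite{Mod} for scalar equations. The examples adapt classical ideas: transition layers and shadow systems (Mimura, Tabata and Hosono \cite{MTH}, Nishiura \cite{Nis}, Nishiura and Fujii \cite{NF}) and dumbbell domains \cite{Mat}.

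Three questions are not settled here: global attractivity when $d_1\neq d_2$ and $\theta_M\leq\theta<k-1$, the threshold for large $\delta$, and whether multiplicity occurs below $\theta_M$ in each individual convex domain.

The paper is organized as follows. Section \ref{sec2} introduces the Maxwell point and a maximum principle for limit sets. Section \ref{sec3} locates the range of the solutions in an arbitrary habitat. Section \ref{sec4} proves the main theorem. Section \ref{sec5} establishes multiplicity below $\theta_M$, and Section \ref{sec6} constructs the non-convex example.

\section{Preliminaries}\label{sec2}

We will use the notations
\[
\ell:=k-1-\theta,\qquad q:=v_*-v,\qquad \Gamma:=\gamma v_*,\qquad H(u):=u-\theta-\theta\ln(u/\theta).
\]
The function $H$ is convex, and it is positive for $u\neq\theta$. Moreover,
\begin{equation}\label{2.1}
v_*=(1+\theta)(1+\ell),\qquad D(u):=v_*-F(u)=(\theta-u)(\ell-u).
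\end{equation}
The range \eqref{1.4} is $0<\ell<\theta$. We also put
\[
G(u,\xi):=\int_0^uf(s,\xi)\,ds,\qquad \mathcal M(\alpha):=G(\alpha,F(\alpha)),\qquad
\ell_0:=\frac{\int_0^\theta s\,p(s)(\theta-s)\,ds}{\int_0^\theta p(s)(\theta-s)\,ds}.
\]

\begin{lemma}\label{le2.1}
There is $\theta_M\in(\frac23(k-1),\frac34(k-1))$ such that $\mathcal M<0$ in $(0,\theta_M)$ and $\mathcal M>0$ in $(\theta_M,\infty)$. Moreover, $\theta/3<\ell_0<\theta/2$, and $\theta\geq\theta_M$ if and only if $\ell\leq\ell_0$.
\end{lemma}

\begin{proof}
The weights $\theta-s$ and $s(\theta-s)$ on $(0,\theta)$ have barycenters $\theta/3$ and $\theta/2$. Since $p(s)$ increases and $p(s)/s$ decreases, $\theta/3<\ell_0<\theta/2$. By \eqref{2.1}, for every $\theta>0$,
\[
\mathcal M(\theta)=(\ell_0-\ell)\int_0^\theta p(s)(\theta-s)\,ds.
\]
Hence $\mathcal M(\theta)<0$ if $\theta\leq\frac23(k-1)$, and $\mathcal M(\theta)>0$ if $\theta\geq\frac34(k-1)$. Finally, $\mathcal M'(\alpha)=-F'(\alpha)\int_0^\alpha p>0$ for $\alpha>(k-1)/2$.
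\end{proof}

Computing $1+\ell_0$ explicitly gives \eqref{1.6}.

The steady states of \eqref{1.3} do not depend on $\tau$ once $\gamma$ is given. So, \emph{until the end of Section \ref{sec4}, we take $\tau=1$ in all proofs}. In these sections, ``for small $\delta$'' means for $0\leq\delta\leq\delta_0$, where $\delta_0>0$ depends only on $k$ and $\theta$, and never on $\gamma$, $N$ or $\Omega$. We always require $\delta v_*\leq\theta/2$.

\begin{lemma}\label{le2.2}
Every positive solution is global and bounded, and its components are bounded away from zero for $t\geq1$.
\end{lemma}

\begin{proof}
Both components are positive in $\bar\Omega$ for $t>0$. By comparison with the logistic equation, $u$ is bounded and $\limsup_{t\to\infty}\max u\leq k$. The function $z=\gamma(1+\theta)u+v$ satisfies
\[
\p_tz-\Delta z\leq\gamma(1+\theta)u(k-u)-\tfrac12\gamma\theta v\leq C-\tfrac12\gamma\theta z.
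\]
Thus $v\leq M$ for some $M$.

For $A>0$ and $B:=2/(\gamma\theta)$, the function $L:=-\ln u-A\ln v+Bv$ satisfies
\[
\p_tL-\Delta L\leq Q(u,v):=u-k+\frac v{1+u}+\gamma(Bv-A)g(u,v).
\]
Since $g(0,v)\leq-\theta/2$ and $g(k,0)>0$, we can fix $A$ so small that $Q<0$ on $\{0\}\times[0,M]$ and on $[0,k]\times\{0\}$. Then, for large $t$, $Q<0$ wherever $L$ exceeds a certain constant. By the maximum principle, $L$ is bounded above for $t\geq1$, which gives the lower bounds.
\end{proof}

Fix a positive solution, and let $\mathcal K\subset C(\bar\Omega)^2$ be its $\omega$-limit set. By parabolic regularity, $\mathcal K$ is compact, and each of its elements is the value at $t=0$ of a classical solution which stays in $\mathcal K$ for all $t\in\R$. The set
\[
S:=\{(u(x),v(x))\;:\;(u,v)\in\mathcal K,\ x\in\bar\Omega\}
\]
is a compact subset of $(0,k]\times(0,\infty)$. The solution converges uniformly to $E$ if and only if $S=\{E\}$. For a coexistence state, $S$ is just its range. Given a function $L(u,v)$, we write
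\begin{equation}\label{2.2}
\dot L:=(1+u)(fL_u+\gamma vgL_v)=u(F(u)-v)L_u+\gamma v\,[u-\theta+\delta(1+u)q]\,L_v.
\end{equation}

\begin{lemma}\label{le2.3}
Let $L$ be convex and of class $C^1$ near $P\in S$, and suppose that $L|_S$ has a local maximum at $P$.
\begin{enumerate}
\item[\rm(a)] Then $\dot L(P)\geq0$.
\item[\rm(b)] Suppose also that $\dot L\leq0$ on $S$ near $P$, with strict inequality where $u\neq\theta$, and that $L_v(\theta,v)\neq0$ whenever $v\neq v_*$. Then $P=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a solution in $\mathcal K$ whose value at $(x_0,0)$ is $P$. By convexity, $z:=\nabla L(P)\cdot(u,v)$ has a local maximum at $(x_0,0)$ relative to $\bar\Omega\times\R$. If $\dot L(P)<0$, then $\p_tz-\Delta z<0$ nearby, so $z$ has no interior local maximum there. Hence $x_0\in\p\Omega$, and the Hopf boundary lemma gives $\p_nz(x_0,0)>0$. This contradicts the boundary conditions.

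(b) By (a), $P=(\theta,v_0)$. Suppose $v_0\neq v_*$. Any nearby point of $S$ where $L=L(P)$ is also a local maximum. So it lies on the line $u=\theta$, along which $L$ is strictly monotone near $P$. Thus the local maximum at $P$ is strict. For small $\eta$ with the sign of $v_0-v_*$, the function $(L+\eta u)|_S$ then has a local maximum close to $P$. At that point, $\dot L+\eta u(F(u)-v)<0$, contradicting (a).
\end{proof}

\begin{corollary}\label{co2.1}
If $u>\ell$ on $S$, then $S=\{E\}$. In particular, this holds if $\theta\geq k-1$.
\end{corollary}

\begin{proof}
Hsu's function $L=\gamma H(u)+v-v_*\ln v$ satisfies
\[
\dot L=-\gamma(u-\theta)^2(u-\ell)-\gamma\delta(1+u)q^2.
\]
By Lemma \ref{le2.3}(b), its maximum on $S$ is attained at $E$, which is its strict global minimum.
\end{proof}

\section{The range of the solutions in an arbitrary habitat}\label{sec3}

In this section $0<\ell<\theta$ and $\Omega$ is arbitrary. The difference
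\[
H(u)-\frac{(u-\theta)^2}{u+\theta}=\theta\Bigl[\frac{2(u-\theta)}{u+\theta}-\ln\frac u\theta\Bigr]
\]
has the sign of $\theta-u$. Thus $D/H<u+\theta$ for $u<\theta$, while $D/H>(u-\ell)(u+\theta)/(u-\theta)$ for $u>\theta$. Minimizing the last quotient, we obtain
\begin{equation}\label{3.1}
D<2\theta H\ \hbox{ in }(0,\theta),\qquad D>\beta_1H\ \hbox{ in }(\theta,\infty),\qquad
\beta_1:=\bigl(\sqrt{2\theta}+\sqrt{\theta-\ell}\,\bigr)^2.
\end{equation}
We consider two choices of constants $\beta$ and $\gamma_0$:
\begin{enumerate}
\item[(I)] $\beta=2\theta$ and $\gamma_0v_*=2\theta^2\ell$;
\item[(II)] $\beta=4\theta$ and $\gamma_0v_*=\theta^3/16$, provided $\ell\leq\theta/2$.
\end{enumerate}
In both cases $2\theta\leq\beta<\beta_1$. Since $v_*>\theta\ell$, we have $\gamma_0<2\theta$ in case (I).

\begin{lemma}\label{le3.1}
For $0<u<\theta$ and $0\leq s\leq1$, set
\[
e:=D-s\beta H,\qquad A:=(1-s)v_*-e,\qquad e^+:=\max\{e,0\}.
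\]
In both cases, $A-s\beta e^+/\gamma_0$ is positive. For each $h>0$, it is bounded away from zero on the set where $H(u)\geq h$.
\end{lemma}

\begin{proof}
We have $A=(1-s)F+s(\beta H-D)\geq\min\{F,\beta H-D\}>0$. Also, $s\beta e^+\leq D^2/(4H)\to0$ as $u\downarrow0$. So the second assertion follows from the first by compactness. For the first, we may assume $s>0$ and $e>0$. Then $s<1$ and $u<\ell$. As $v_*>\theta\ell$, it suffices to show that
\begin{equation}\label{3.2}
\gamma_0v_*\Bigl(1-s-\frac e{\theta\ell}\Bigr)>s\beta e.
\end{equation}

In case (I), put $y=(1-u/\theta)^2\in(0,1)$. Then $D\leq\theta\ell y$, and the logarithmic series gives $2H\geq\theta(y+y^2)$. Hence $e\leq\theta\ell\,[(1-s)y-sy^2]$, and
\[
1-s-\frac e{\theta\ell}\geq(1-s)(1-y)+sy^2>s(1-s)(1-y+y^2)\geq s(1-s)y\geq\frac{s\beta e}{2\theta^2\ell}.
\]

In case (II), put $y=4s$ and $j=y\ln(1+1/y)$. We have $D\leq\theta(\ell-u)$, and the minimum of $u+yH(u)$ over $u>0$ is $\theta j$. Thus $e\leq\theta\ell-\theta^2j$, which gives
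\[
e\leq\theta^2\bigl(\tfrac12-j\bigr),\qquad \frac e{\theta\ell}\leq1-2j.
\]
So \eqref{3.2} holds if $2j-y/4>16y(\frac12-j)$, that is, if
\[
\varphi(y):=\ln\Bigl(1+\frac1y\Bigr)-\frac{33}{8(1+8y)}>0.
\]
The derivative $\varphi'$ has the sign of $-31y^2+17y-1$, whose roots satisfy $\frac1{15}<y_1<\frac1{14}<y_2$. Hence $\varphi$ decreases in $(0,y_1)$, increases in $(y_1,y_2)$, and then decreases to zero. Finally, $\varphi(y_1)>\ln15-\frac{495}{184}>0$, because $\ln15>2.7>\frac{495}{184}$.
\end{proof}

\begin{theorem}\label{th3.1}
Suppose $0<\ell<\theta$, and let $\gamma_0$ be given by {\rm(I)} or {\rm(II)}. For small $\delta$, every $\gamma\geq\gamma_0$ and every $\Omega$, $E$ is the only coexistence state of \eqref{1.3}. If $\tau=1$, it attracts all positive solutions.
\end{theorem}

\begin{proof}
We must show that $S=\{E\}$. For $0\leq\nu\leq\gamma+\beta_1$, the convex function $L_\nu:=v+\nu H(u)$ satisfies
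\begin{equation}\label{3.3}
\dot L_\nu=(u-\theta)B_\nu+\gamma\delta(1+u)vq,\qquad B_\nu:=(\gamma-\nu)v+\nu F(u).
\end{equation}
Set
\[
w_1:=\Bigl(1+\frac\gamma{\beta_1}\Bigr)v_*<w:=\Bigl(1+\frac\gamma\beta\Bigr)v_*,\qquad
h:=\frac{\gamma_0v_*}{\beta_1(\gamma_0+\beta_1)}.
\]
The term with $\delta$ in \eqref{3.3} is positive only if $v<v_*$. If $v<v_*$ and $L_\nu\geq w_1$, then $H(u)\geq h$. Consequently, at points of $S$ with $L_\nu\geq w_1$, we have $\dot L_\nu<0$ for small $\delta$ as soon as
\begin{equation}\label{3.4}
(u-\theta)B_\nu<0,\qquad\hbox{and}\qquad (u-\theta)B_\nu\leq-C\gamma v\ \ \hbox{if }v<v_*,\ H(u)\geq h,
\end{equation}
for some $C=C(k,\theta)>0$.

\emph{Step 1.} We claim that $L:=v+(\gamma+\beta_1)H(\max\{u,\theta\})\leq w_1$ on $S$. Consider the points of $S$ where $L>w_1$. If $u\leq\theta$, then $q<0$ and $\dot L\leq\gamma v(u-\theta)$. If $u>\theta$, then
\[
B_{\gamma+\beta_1}=(\gamma+\beta_1)(\beta_1H-D)+\beta_1(w_1-L)\leq-\gamma(D-\beta_1H).
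\]
By \eqref{3.1} and $u\leq k$, condition \eqref{3.4} holds, and so $\dot L<0$. If $\max_SL>w_1$, Lemma \ref{le2.3}(b) would place the maximum at $E$. But $L(E)=v_*<w_1$.

\emph{Step 2.} We claim that $L_{\gamma+\beta}<w$ on $S$. Otherwise, since $\max_SL_0\leq w_1<w$, there is $\nu\in(0,\gamma+\beta]$ with $\max_SL_\nu=w$. By Step 1, this maximum is attained at a point with $u<\theta$, where $F(u)\geq k$. If $\nu\leq\gamma$, then $B_\nu\geq\gamma\min\{v,k\}$. If $\nu=\gamma+s\beta$ with $0<s\leq1$, substituting $v=w-\nu H$ gives
\[
B_\nu=\gamma A-s\beta e\geq\gamma\,(A-s\beta e^+/\gamma_0).
\]
By Lemma \ref{le3.1}, \eqref{3.4} holds in either case. This contradicts Lemma \ref{le2.3}(a).

\emph{Step 3.} The concave function $z:=w-L_{\gamma+\beta}$ is positive on $S$. In particular, $\beta H<v_*$ on $S$, and
\[
L:=-\frac\beta\gamma\ln v-\ln z
\]
is convex near every point of $S$. The identities
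\[
B_{\gamma+\beta}-\beta z=(\gamma+\beta)(\beta H-D),\qquad \gamma v-\beta z=(\gamma+\beta)(\beta H-q)
\]
yield
\[
L_v=\frac{(\gamma+\beta)(\beta H-q)}{\gamma vz},\qquad
\dot L=\frac{\gamma+\beta}z\bigl[(u-\theta)(\beta H-D)+\delta(1+u)q(\beta H-q)\bigr].
\]
By \eqref{3.1}, the first term in the bracket is negative for $u\neq\theta$, and it behaves like $-(\theta-\ell)(u-\theta)^2$ near $\theta$. So it is at most $-C(k,\theta)H$ on the compact interval where $\beta H\leq v_*$. The second term is at most $\delta(1+k)\beta^2H^2/4\leq\delta(1+k)\beta v_*H/4$.

Thus Lemma \ref{le2.3}(b) applies for small $\delta$, and $L|_S$ attains its maximum only at $E$. Since $\nabla L(E)=0$ and $L$ is convex on the convex set where $u,v,z>0$, the point $E$ is also a minimum. Therefore $S=\{E\}$.
\end{proof}

For the remaining values of $\gamma$, the next lemma confines $S$ to a wedge with vertex at $E$. Set
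\[
\varrho:=\delta(1+k)\theta.
\]
Suppose $\ell<\theta/2$ and $\Gamma\leq\theta^3/16$. For small $\delta$ we have $\varrho<1$ and $4(1+\varrho)\Gamma<\theta(\theta-\ell)^2$. So there are $0<\sigma_-<\sigma_+$ such that
\begin{equation}\label{3.5}
\sigma_-+\sigma_+=\theta-\ell,\qquad \theta\sigma_-\sigma_+=(1+\varrho)\Gamma.
\end{equation}

\begin{lemma}\label{le3.2}
Suppose $0<\ell<\theta/2$, $\Gamma\leq\theta^3/16$, $\delta$ is small and $S\neq\{E\}$. Then $\sigma_-\leq\ell/4$, and
\begin{equation}\label{3.6}
q\geq\max\{\sigma_+(u-\theta),\ \sigma_-(\theta-u)\}\quad\hbox{on }S.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $s:=\max_S[\sigma_+(u-\theta)^+-q]>0$. If the maximum is attained where $u<\theta$, then $v|_S$ has a local maximum there and $\dot v<0$, against Lemma \ref{le2.3}(a). So it is attained where $u\geq\theta$, and that point also maximizes $L:=v+\sigma_+u$. There $q=\sigma_+(u-\theta)-s$, $v\leq v_*+s$ and $\delta(1+u)q\leq\varrho(u-\theta)$. By \eqref{3.5},
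\begin{align*}
\dot L&\leq-\sigma_+u\,[(u-\theta)(u-\ell-\sigma_+)+s]+(1+\varrho)\gamma(v_*+s)(u-\theta)\\
&\leq-s\,[\sigma_+u-(1+\varrho)\gamma(u-\theta)].
\end{align*}
This is negative, since $(1+\varrho)\gamma(k-\theta)=\theta\sigma_-\sigma_+/(1+\theta)<\sigma_+\theta$. The contradiction shows that $q\geq\sigma_+(u-\theta)^+\geq0$ on $S$.

Next we show that
\begin{equation}\label{3.7}
q\geq\eta(\theta-u)\ \hbox{ on }S\qquad\hbox{if}\quad 0<\eta\leq\ell\quad\hbox{and}\quad\eta\ell^2<4(1-\varrho)\Gamma.
\end{equation}
At a positive maximum of $\eta(\theta-u)-q$ we would have $u<\theta$ and $\delta(1+u)q\leq\varrho(\theta-u)$. Then Lemma \ref{le2.3}(a) and $v\leq v_*$ would give
\[
(1-\varrho)\gamma(\theta-u)\leq\eta u\Bigl(1-\frac{F(u)}v\Bigr)\leq\frac{\eta u(\theta-u)(\ell-u)}{v_*}.
\]
Hence $(1-\varrho)\Gamma\leq\eta\ell^2/4$, which is excluded. This proves \eqref{3.7}.

By Corollary \ref{co2.1}, $\min_Su<\theta$. Where this minimum is attained, Lemma \ref{le2.3}(a) gives $v\geq F(u)$, that is, $q\leq D(u)<\ell(\theta-u)$. So $\eta=\ell$ is not admissible in \eqref{3.7}, and $4(1-\varrho)\Gamma\leq\ell^3$. Since $\theta(\theta-\ell)>2\ell^2$, for small $\delta$ we obtain
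\[
\sigma_-\leq\frac{2(1+\varrho)\Gamma}{\theta(\theta-\ell)}\leq\frac{(1-\varrho)\Gamma}{\ell^2}\leq\frac\ell4.
\]
In particular, $\eta=\sigma_-$ is admissible in \eqref{3.7}.
\end{proof}

\section{An optimal uniqueness result in convex habitats}\label{sec4}

We can now state the main theorem.

\begin{theorem}\label{th4.1}
Suppose $\theta_M\leq\theta<k$. There is $\delta_0=\delta_0(k,\theta)>0$ such that the following holds for every $\delta\in[0,\delta_0]$, every $N\geq1$ and every smooth bounded convex domain $\Omega\subset\R^N$.
\begin{enumerate}
\item[\rm(a)] For all $d_1,d_2>0$, $(U_*,V_*)$ is the only coexistence state of \eqref{1.1}.
\item[\rm(b)] If $d_1=d_2$, every positive solution of \eqref{1.1} converges to $(U_*,V_*)$ uniformly in $\bar\Omega$ as $t\uparrow\infty$.
\end{enumerate}
\end{theorem}

The proof compares the prey with a standing front joining $0$ to $\theta$. The slope of this front at height $u$ is $\Phi(u)$, where
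\begin{equation}\label{4.1}
\Phi(u)^2:=2\int_0^up(s)(\theta-s)(\ell_0-s)\,ds,\qquad 0<u<\theta.
\end{equation}
By the definition of $\ell_0$, the integral vanishes at $u=\theta$. It increases in $(0,\ell_0)$ and decreases in $(\ell_0,\theta)$. So we can take $\Phi>0$, and $\Phi(u)=O(\theta-u)$ as $u\uparrow\theta$. Therefore
\[
\Psi(u):=\int_{\theta/2}^u\frac{ds}{\Phi(s)}\quad\hbox{if }0<u<\theta,\qquad \Psi(u):=+\infty\quad\hbox{if }u\geq\theta,
\]
defines a continuous map from $(0,\infty)$ to $(-\infty,+\infty]$.

\begin{lemma}\label{le4.1}
Let $\kappa:=(1+\ell_0)\sqrt{2\theta\ell_0/(2+\ell_0)}$. Then $\Phi<\kappa p$ in $(0,\theta)$. Moreover, if $0<u<\ell_1\leq\ell_0$, then
\begin{equation}\label{4.2}
\kappa\,\frac{u(\ell_1-u)}{\Phi(u)}\leq C_0\,\ell_1,\qquad\hbox{where}\quad
C_0:=\sqrt{\frac{2(1+\ell_0)^3}{2+\ell_0}}<1+\frac{3\theta}4.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_0^up=u-\ln(1+u)\leq u^2/(2+u)$. So, for $u\leq\ell_0$,
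\[
\frac{\Phi^2}{p^2}<\frac{2\theta\ell_0(1+u)^2}{2+u}\leq\kappa^2.
\]
In $(\ell_0,\theta)$ the quotient $\Phi/p$ decreases. This proves the first assertion. For $u<\ell_1$,
\[
\Phi(u)^2\geq\frac{u^2(\theta-u)(\ell_0-u)}{1+u}\geq\frac{\theta\ell_0}{1+\ell_0}\,u^2\Bigl(1-\frac u{\ell_1}\Bigr)^2,
\]
which gives the first inequality of \eqref{4.2}. Finally,
\[
(2+\ell_0)\bigl(1+\tfrac32\ell_0\bigr)^2-2(1+\ell_0)^3=\ell_0+\tfrac32\ell_0^2+\tfrac14\ell_0^3>0.
\]
Hence $C_0<1+\frac32\ell_0<1+\frac34\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4.1}]
Both parts follow if $S=\{E\}$ for every $\gamma>0$. Suppose $S\neq\{E\}$. By Corollary \ref{co2.1} and Lemma \ref{le2.1},
\[
0<\ell\leq\ell_0<\theta/2,\qquad \min_Su<\theta.
\]
By case (II) of Theorem \ref{th3.1}, $\Gamma<\theta^3/16$. So Lemma \ref{le3.2} applies. Set
\[
\e:=\frac{\kappa(1+\varrho)\Gamma}{\sigma_+(1+\theta)}.
\]
Since $\delta\sigma_+(1+\theta)\leq\varrho$, it follows from \eqref{3.6} that
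\begin{equation}\label{4.3}
\gamma\delta v\leq\frac\e\kappa,\qquad
\gamma vg(u,v)\leq\Gamma\Bigl(\frac1{\sigma_+(1+\theta)}+\delta\Bigr)q\leq\frac\e\kappa\,q\qquad\hbox{on }S.
\end{equation}
Along any solution, $(\p_t-\Delta)q=-\gamma vg$. Where $u<\theta$, the function $r:=\Psi(u)$ satisfies $(\p_t-\Delta)r=f/\Phi+\Phi'|\nabla r|^2$. By \eqref{2.1} and \eqref{4.1}, this reads
\begin{equation}\label{4.4}
(\p_t-\Delta)r=\frac{p(u)}{\Phi(u)}\Bigl[q+(\theta-u)\bigl(u-\ell+(\ell_0-u)|\nabla r|^2\bigr)\Bigr].
\end{equation}

\emph{Step 1: a function of two points.} Fix $\psi\in C^2(\bar\Omega)$ with $\p_n\psi>0$ on $\p\Omega$. For $\eta\geq0$, define on $\mathcal K\times\bar\Omega\times\bar\Omega$
\[
Z_\eta(u,v,x,y):=q(x)+\e\,\bigl[\Psi(u(y))+|x-y|\bigr]+\eta\,[\psi(x)+\psi(y)].
\]
It attains a finite minimum, at which $u(y)<\theta$.

Let $\eta>0$ and consider a minimum point. We claim that $x,y\in\Omega$. Suppose $x\neq y$ and $x\in\p\Omega$. The outward normal derivative of $Z_\eta$ with respect to $x$ is
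\[
\e\,n(x)\cdot\frac{x-y}{|x-y|}+\eta\,\p_n\psi(x).
\]
It is positive \emph{because $\Omega$ is convex}, and this is impossible at a minimum. The same applies to $y$. If $x=y\in\p\Omega$, moving both points inwards together lowers $Z_\eta$. This proves the claim.

Now translate $x$ and $y$ by the same small vector, and move $(u,v)$ along a solution in $\mathcal K$. The term $|x-y|$ does not change, and minimality gives
\[
(\p_t-\Delta)q(x)+\e\,(\p_t-\Delta)r(y)\leq\eta\,[\Delta\psi(x)+\Delta\psi(y)].
\]
Varying $y$ alone gives $|\nabla r(y)+\eta\nabla\psi(y)/\e|\leq1$, with equality if $x\neq y$.

Let $\eta\downarrow0$ along a sequence for which the minimum points converge and $|\nabla r(y)|^2\to\vartheta\in[0,1]$. The limit, still denoted by $(u,v,x,y)$, minimizes $Z_0$. It satisfies $u(y)<\theta$, and either $\vartheta=1$ or $x=y$. By \eqref{4.4},
\begin{equation}\label{4.5}
\e\,\frac{p(u)}{\Phi(u)}\Bigl[q+(\theta-u)\bigl(u-\ell+\vartheta(\ell_0-u)\bigr)\Bigr]\bigg|_{y}\leq\gamma vg(u,v)\Big|_{x}.
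\end{equation}
Moreover, $Z_0(u,v,x,y)\leq Z_0(u,v,y,y)$ and \eqref{3.6} imply
\begin{equation}\label{4.6}
q(x)\leq q(y),\qquad q(y)>0.
\end{equation}

\emph{Step 2: the case $\vartheta=1$ or $u(y)\geq\ell_0$.} In this case, at $y$,
\[
u-\ell+\vartheta(\ell_0-u)\geq\ell_0-\ell\geq0.
\]
The last inequality is precisely the hypothesis $\theta\geq\theta_M$. Since $\Phi<\kappa p$, the left side of \eqref{4.5} is strictly larger than $\e q(y)/\kappa$. By \eqref{4.3}, the right side is at most $\e q(x)/\kappa$. This contradicts \eqref{4.6}.

\emph{Step 3: the case $x=y$ and $u(y)<\ell_0$.} All functions are now evaluated at $y$. Discard the non-negative term containing $\vartheta$ in \eqref{4.5}, multiply by $1+u$, and write $q=D-(v-F)$. This gives
\[
\gamma v\,[\theta-u-\delta(1+u)D]\leq(1+u)\Bigl(\e\frac p\Phi-\gamma\delta v\Bigr)(v-F).
\]
The left side is at least $(1-\varrho)\gamma v(\theta-u)>0$. The coefficient of $v-F$ is positive, by \eqref{4.3}. Hence $v>F$ and
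\[
(1-\varrho)\gamma(\theta-u)\leq\e\,\frac u\Phi\Bigl(1-\frac Fv\Bigr).
\]
By \eqref{3.6}, $v\leq\bar v:=v_*-\sigma_-(\theta-u)$. With $\ell_1:=\ell-\sigma_-$, we have $\bar v-F=(\theta-u)(\ell_1-u)$. Replacing $v$ by $\bar v$, we find that $u<\ell_1$ and
\begin{equation}\label{4.7}
(1-\varrho)\gamma\bar v\leq\e\,\frac{u(\ell_1-u)}{\Phi(u)}.
\end{equation}
Since $\sigma_-\leq\ell/4$, \eqref{2.1} gives $\bar v\geq(1+\ell)(1+\frac34\theta)$, and so $\gamma\bar v\geq\Gamma(1+\frac34\theta)/(1+\theta)$. Also, $\ell_1\leq\theta-\ell-\sigma_-=\sigma_+$. Therefore \eqref{4.7} and \eqref{4.2} imply
\[
(1-\varrho)\bigl(1+\tfrac34\theta\bigr)\leq(1+\varrho)\,C_0.
\]
By Lemma \ref{le4.1}, this is false for small $\delta$. The proof is complete.
\end{proof}

\section{Multiplicity of coexistence states below the Maxwell point}\label{sec5}

The first result of this section shows that $\theta_M$ cannot be lowered in any dimension. Recall that a given ball in \eqref{1.1} corresponds to a ball of any prescribed radius in \eqref{1.3}, by a suitable choice of $d_1$.

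\begin{theorem}\label{th5.1}
Suppose $0<\theta<\theta_M$ and $N\geq1$. For all sufficiently small $\gamma>0$ and $\delta\geq0$, there is $R>0$ such that \eqref{1.3} has a non-constant radial coexistence state in the ball of radius $R$.
\end{theorem}

\begin{proof}
Consider the initial value problem
\begin{equation}\label{5.1}
\begin{gathered}
u''+\tfrac{N-1}ru'+f(u,v)=0,\qquad v''+\tfrac{N-1}rv'+\gamma vg(u,v)=0,\\
(u,v)(0)=(\alpha,\xi),\qquad u'(0)=v'(0)=0,
\end{gathered}
\end{equation}
with data in
\[
\mathcal A:=\{(\alpha,\xi)\;:\;0<\alpha<\theta_M,\ \xi<F(\alpha),\ G(\alpha,\xi)<0\}.
\]
By Lemma \ref{le2.1}, $\mathcal A$ is the region between two strictly ordered positive continuous graphs over $(0,\theta_M)$. So it is path connected.

Let $\gamma=\delta=0$. Then $v\equiv\xi$ and $u''(0)<0$. The energy $\frac12(u')^2+G(u,\xi)$ is non-increasing and starts below $G(0,\xi)=0$, so $u$ stays away from zero. Suppose that $u$ decreases for all $r>0$. Its limit $u_\infty\in(0,\alpha)$ then satisfies $F(u_\infty)=\xi\leq F(\alpha)$, and strict concavity of $F$ gives $f_u(u_\infty,\xi)>0$. By Sturm comparison, $u-u_\infty$ would oscillate, which is absurd.

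Hence $u'$ has a first positive zero $R$, and $u''(R)>0$ by uniqueness for the Cauchy problem. It follows that $R$ and
\[
I:=\int_0^Rr^{N-1}v\,g(u,v)\,dr
\]
are defined and continuous in $(\alpha,\xi,\gamma,\delta)$ near $\mathcal A\times\{(0,0)\}$, with $u,v>0$ in $[0,R]$. Since $R^{N-1}v'(R)=-\gamma I$, every zero of $I$ gives a non-constant coexistence state. By the intermediate value theorem along a path in $\mathcal A$, it suffices to show that $I$ takes both signs when $\gamma=\delta=0$.

If $\alpha<\theta$, then $u<\theta$ in $[0,R]$ and $I<0$. To get $I>0$, fix
\[
\max\{\theta,\tfrac12(k-1)\}<\alpha'<\alpha<\theta_M,
\]
and let $\xi\uparrow F(\alpha)$. Since $u''(R)>0$, we have $F(u(R))<\xi$, and so $u(R)<(k-1)/2$. Thus $u(r_\xi)=\alpha'$ for some $r_\xi<R$. Moreover, $r_\xi\to\infty$, because $u\to\alpha$ locally uniformly.

If $R-r_\xi$ were unbounded, a sequence of translates $u(r_\xi+\cdot)$ would converge to a non-constant, non-increasing solution of $w''+f(w,F(\alpha))=0$ on $[0,\infty)$. This solution stays away from zero, since $G(w,F(\alpha))\leq\mathcal M(\alpha)<0$. The Sturm argument above excludes it. So $R-r_\xi$ is bounded. As $g\geq(\alpha'-\theta)/(1+\alpha')>0$ in $[0,r_\xi]$ and $g\geq-\theta$ elsewhere, $I>0$ for $\xi$ close to $F(\alpha)$.
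\end{proof}

On an interval, the multiplicity is arbitrarily high and includes stable states. Linear stability means that all eigenvalues of the linearized evolution operator have negative real part.

\begin{theorem}\label{th5.2}
Let $\Omega=(0,1)$ in \eqref{1.1}, and fix the reaction coefficients so that $0<\theta<\theta_M$ and $\delta\geq0$ is sufficiently small. Given an integer $J\geq1$, there is $d_*>0$ with the following property. For each $d_1<d_*$ and all sufficiently large $d_2$, \eqref{1.1} has at least $2J$ non-constant coexistence states, two of which are linearly stable.
\end{theorem}

In particular, if $(k-1)/2<\theta<\theta_M$, there are at least three stable coexistence states for these diffusion rates.

\begin{proof}
We work with \eqref{1.3} on an interval of length $L=\sqrt{a/(md_1)}$. The quotient $\gamma_1:=\gamma/\tau$ is fixed. Put $\xi_M:=F(\theta_M)$, and take $\delta$ so small that
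\[
g_-:=g(0,\xi_M)<0<g_+:=g(\theta_M,\xi_M).
\]

\emph{Step 1: the shadow problem.} For large $L$, we seek an increasing $u>0$ and a constant $\xi$ such that
\begin{equation}\label{5.2}
u''+f(u,\xi)=0,\qquad u'=0\ \hbox{ at both ends},\qquad \int g(u,\xi)=0.
\end{equation}
For $\xi$ near $\xi_M$, the differential equation has saddles at $0$ and at some $\alpha(\xi)$ near $\theta_M$, with one center between them. By \eqref{1.5}, at $\xi=\xi_M$ there is an increasing heteroclinic $\omega$ from $0$ to $\theta_M$, with $\omega(0)=\theta_M/2$. Define $\kappa_\pm>0$ by $\kappa_-^2=-f_u(0,\xi_M)$ and $\kappa_+^2=-f_u(\theta_M,\xi_M)$.

The function $G(\alpha(\xi),\xi)$ has a simple zero at $\xi_M$, with derivative $-\int_0^{\theta_M}p$. So, given small $h_\pm>0$, the equation $G(\alpha(\xi),\xi)=h_+-h_-$ determines $\xi$ continuously. The level $\frac12(u')^2+G(u,\xi)=-h_-$ contains a periodic orbit, whose energy lies $h_-$ and $h_+$ below those of the two saddles. Let $u$ be its increasing half, with $u(0)=\theta_M/2$, defined on $[-L_-,L_+]$. As $h_\pm\to0$, we have $u-\omega\to0$ uniformly on this interval, and the passage times near the saddles give
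\[
L_\pm=(1+o(1))\,\frac{\ln(1/h_\pm)}{2\kappa_\pm}.
\]
Take $h_\pm=e^{-2\kappa_\pm Ls_\pm}$. As $L\to\infty$, the continuous maps
\[
(s_-,s_+)\mapsto\frac1L\Bigl(L_-+L_+,\ \int g(u,\xi)\Bigr)
\]
converge to $(s_-+s_+,\ g_-s_-+g_+s_+)$, locally uniformly in $(0,\infty)^2$. This linear isomorphism takes the value $(1,0)$ at a point $(1-\chi,\chi)$ with $0<\chi<1$. By the Brouwer degree, \eqref{5.2} has a solution for every large $L$, with $L_+/L\to\chi$.

\emph{Step 2: its stability.} Let $\mathcal L:=\p_x^2+f_u(u,\xi)$, with Neumann conditions. We claim that, for large $L$, the problem
\begin{equation}\label{5.3}
\Lambda\phi=\mathcal L\phi-p(u)\eta,\qquad
\Lambda\eta=\gamma_1\xi\Bigl(\frac1L\int g_u\phi-\delta\eta\Bigr),\qquad \eta\in\mathbb C,
\end{equation}
has no eigenvalue with $\mathrm{Re}\,\Lambda\geq0$. Note that $g_u>0$.

Outside a fixed interval, the potential of $\mathcal L$ is less than a fixed negative constant. Hence normalized eigenfunctions whose eigenvalues have non-negative lower limit decay exponentially, uniformly in $L$. Along subsequences, they converge in $L^2$ to eigenfunctions of $\p_x^2+f_u(\omega,\xi_M)$ on $\R$. The largest eigenvalue of this operator is $0$, and it is simple, with eigenfunction $\omega'>0$.

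Using $\omega'$ also as a test function, we conclude that the largest eigenvalue $\Lambda_0$ of $\mathcal L$ tends to $0$, while the others stay below a negative constant. Its positive normalized eigenfunction $\phi_0$ tends to $\omega'/\|\omega'\|_2$. Since $u'$ solves $(u')''+f_uu'=0$, integration by parts gives
\[
\Lambda_0\int\phi_0u'=-\bigl[\phi_0u''\bigr]_{-L_-}^{L_+}.
\]
The right side is exponentially small in $L$, so $L\Lambda_0\to0$.

Suppose \eqref{5.3} has eigenvalues with $\mathrm{Re}\,\Lambda\geq0$ for a sequence $L\to\infty$. In the norm $(L^{-1}\int|\phi|^2+|\eta|^2)^{1/2}$, the problem is a uniformly bounded perturbation of a non-positive self-adjoint one. So we may assume that $\Lambda$ converges. If $\eta=0$, then $\phi$ is a non-zero multiple of $\phi_0$, contradicting $\int g_u\phi=0$. Thus we can take $\eta=1$, and then $\Lambda\neq\Lambda_0$, because $\int p(u)\phi_0>0$.

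Let $\Pi$ be the orthogonal projection onto $\phi_0^\perp$. Eliminating $\phi$ from \eqref{5.3} yields
\begin{equation}\label{5.4}
L(\Lambda-\Lambda_0)\Bigl[\frac\Lambda{\gamma_1\xi}+\delta+\frac1L\int g_u\,(\Lambda-\mathcal L)^{-1}\Pi p(u)\Bigr]
=-\int g_u\phi_0\int p(u)\phi_0.
\end{equation}
The right side has a negative limit. The function $(\mathcal L+\kappa_+^2)p(u)$ is bounded, and it is small for large $|x|$ and $L$. So its $L^2$ norm is $o(\sqrt L)$. As the resolvent is uniformly bounded on $\phi_0^\perp$,
\[
(\Lambda-\mathcal L)^{-1}\Pi p(u)=\frac{\Pi p(u)}{\Lambda+\kappa_+^2}+o(\sqrt L)\quad\hbox{in }L^2.
\]
Hence the bracket in \eqref{5.4} equals
\[
\frac\Lambda{\gamma_1\xi_M}+\delta+\frac{\chi\,p(\theta_M)\,g_u(\theta_M,\xi_M)}{\Lambda+\kappa_+^2}+o(1),
\]
whose limit has positive real part. Therefore $L\,\mathrm{Re}(\Lambda-\Lambda_0)$ has a negative limit. This contradicts $\mathrm{Re}\,\Lambda\geq0$ and $L\Lambda_0\to0$.

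\emph{Step 3: finite $d_2$.} Fix a large $L$ and write $v=\xi+z$, with $\int z=0$. The steady states of \eqref{1.3} are the solutions of
\[
u''+f(u,v)=0,\qquad z''+\gamma\Bigl(vg-\frac1L\int vg\Bigr)=0,\qquad \int vg=0,
\]
with Neumann conditions. At $\gamma=0$ this reduces to \eqref{5.2}. The linearization is Fredholm of index zero, and it is injective by Step 2. The implicit function theorem gives a nearby coexistence state for small $\tau$.

Suppose its linearization has an eigenvalue with $\mathrm{Re}\,\Lambda\geq0$ for a sequence $\tau\downarrow0$, with eigenfunction $(\phi,\psi)$ normalized in $L^2$. Testing the equations with the eigenfunction shows that $\Lambda$ and $\|\phi'\|_2^2+\tau^{-1}\|\psi'\|_2^2$ are bounded. So a subsequence converges in $L^2$ to some $(\phi,\eta)\neq0$ with $\eta$ constant. Integrating the equation for $\psi$, we see that the limit solves \eqref{5.3}, which contradicts Step 2. Thus the state and its mirror image are linearly stable.

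Finally, apply this construction with lengths $L/j$, $1\leq j\leq J$, and extend each state and its mirror image by successive reflections. For small $\tau$ the resulting $2J$ states are distinct, because their limits as $\tau\downarrow0$ are distinct.
\end{proof}

\section{A simple non-convex example}\label{sec6}

A narrow passage can keep the prey almost entirely out of one part of the habitat. The next result exploits this to show that the condition $\theta\geq k-1$ of \cite{YWS} and Corollary \ref{co2.1} is optimal in the class of all domains.

\begin{theorem}\label{th6.1}
Suppose $N\geq2$ and $(k-1)/2<\theta<k-1$. There is a smooth bounded domain $\Omega\subset\R^N$ in which \eqref{1.3} has a non-constant coexistence state for all sufficiently small $\gamma>0$ and $\delta\geq0$.
\end{theorem}

\begin{proof}
Fix $(k-1)/2<\alpha_1<\theta<\alpha_2<k-1$. Since $F(0)<F(\alpha_2)$, we can choose $\eta\in(0,1)$ such that
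\[
\max\{\eta,\tfrac12(k-1)\}<\alpha_1-\eta,\qquad \alpha_1+\eta<\theta<\alpha_2-\eta,\qquad F(\eta)<F(\alpha_2).
\]
By continuity, there is $\e\in(0,1)$ such that
\begin{equation}\label{6.1}
f((\alpha-\eta)s,v)\geq\e,\qquad f(\alpha+\eta-\alpha s,v)\leq-\e,\qquad f(\alpha+\eta,v)\leq0,
\end{equation}
whenever $\alpha\in[\alpha_1,\alpha_2]$, $|v-F(\alpha)|\leq\e$ and $1-\e\leq s\leq1$.

\emph{Step 1: the domain and the barriers.} For $\nu>0$ and $0<r\leq1$, set
\[
T(r):=\int_r^1(1+2s)(1-s)s^{1-N}\,ds,\qquad \zeta:=1-\nu T.
\]
Since $N\geq2$, $T(r)\to\infty$ as $r\downarrow0$. So $\zeta$ increases and has a unique zero $\rho$, with $\zeta(1)=1$ and $\zeta'(1)=0$. Its radial Laplacian is
\[
\Delta\zeta=\nu(1-4r)r^{1-N}\geq-3\cdot4^{N-1}\nu.
\]
The interval where $\zeta\leq1-\e$ shrinks to $0$ as $\nu\downarrow0$. On it, $\Delta\zeta\geq\e(1-4r)r^{1-N}/T(r)$ for small $\nu$, and this bound tends to $+\infty$ as $r\downarrow0$. Hence we can fix $\nu$ so that
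\begin{equation}\label{6.2}
k\,\Delta\zeta\geq-\e\ \hbox{ everywhere},\qquad
(\alpha_1-\eta)\Delta\zeta\geq\max_{\mathcal Q}|f|\ \hbox{ where }\zeta\leq1-\e,
\end{equation}
with $\mathcal Q:=[0,k]\times[0,1+\max F]$. Redefine $\zeta$ as $0$ for $r<\rho$, and extend it by $1$ for $r>1$.

Let $\Omega$ be a smooth dumbbell which coincides with the double cone $2|x_1|>|x|$ in the shell $\rho\leq|x|\leq1$, and whose closure meets $\{x_1=0\}$ only where $|x|<\rho$. We choose its right lobe $\Omega_+:=\Omega\cap\{|x|>1,\ x_1>0\}$ so large that
\begin{equation}\label{6.3}
\frac{\alpha_2-\eta-\theta}{1+\alpha_2-\eta}\,|\Omega_+|>\theta\,|\Omega\setminus\Omega_+|.
\end{equation}
Let $\zeta_\pm(x):=\zeta(|x|)$ if $\pm x_1>0$, and $\zeta_\pm(x):=0$ otherwise. These functions are Lipschitz, they have zero normal derivative on $\p\Omega$ almost everywhere, and their only kink, at $|x|=\rho$, is convex. By \eqref{6.1} and \eqref{6.2},
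\[
\underline u_\alpha:=(\alpha-\eta)\zeta_+\ <\ \overline u_\alpha:=\alpha+\eta-\alpha\zeta_-
\]
are a weak subsolution and a weak supersolution of the Neumann problem for $-\Delta u=f(u,v(x))$, for any $v\geq0$ with $\|v-F(\alpha)\|_\infty\leq\e$.

\emph{Step 2: a fixed point.} Take $M>\max_{\mathcal Q}|f_u|$. Given $u,\psi\in C(\bar\Omega)$ with $0\leq\psi\leq1$, and $\alpha\in[\alpha_1,\alpha_2]$, put
\[
\hat u:=\max\{\underline u_\alpha,\min\{u,\overline u_\alpha\}\},\qquad v:=F(\alpha)\psi.
\]
Let $\sigma$ be the principal Neumann eigenvalue of $-\Delta-\gamma g(\hat u,v)$, and let $\tilde\psi>0$ be its eigenfunction with maximum $1$. Let $\pi$ be the nearest point projection of $\R$ onto $[\alpha_1,\alpha_2]$. The map
\[
(u,\psi,\alpha)\mapsto\bigl((-\Delta+M)^{-1}[f(\hat u,v)+M\hat u],\ \tilde\psi,\ \pi(\alpha+\sigma)\bigr)
\]
is continuous and has relatively compact range. By the Schauder theorem, it has a fixed point.

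As $\gamma\downarrow0$, the potential $\gamma g$ tends uniformly to zero, so $\psi\to1$ uniformly. Thus $\|v-F(\alpha)\|_\infty\leq\e$ for small $\gamma$. The maximum principle for $-\Delta+M$ then gives $\underline u_\alpha\leq u\leq\overline u_\alpha$. Hence $u=\hat u$ solves the prey equation. Moreover,
\[
\sigma\int_\Omega\psi=-\gamma\int_\Omega g(u,v)\,\psi.
\]
If $\alpha=\alpha_1$, then $u\leq\alpha_1+\eta<\theta$, and so $\sigma>0$ for small $\delta$. If $\alpha=\alpha_2$, then $u\geq\alpha_2-\eta$ in $\Omega_+$, and \eqref{6.3} gives $\sigma<0$ for small $\gamma$ and $\delta$. Both cases contradict $\alpha=\pi(\alpha+\sigma)$. So $\alpha_1<\alpha<\alpha_2$, which forces $\sigma=0$, and $v$ solves the predator equation.

By the strong maximum principle, $u>0$. Finally, $u\leq\eta$ where $\zeta_-=1$, while $u\geq\alpha_1-\eta>\eta$ in $\Omega_+$. Therefore $(u,v)$ is a non-constant coexistence state.
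\end{proof}

\end{document}
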